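# Tight Bounds for Parallel Weighted Longest Increasing Subsequence and Shortest Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the span of the weighted longest increasing subsequence (WLIS) problem in the binary-forking model, for algorithms that add and compare weights. Write $n$ for the input size and $k$ for the unweighted LIS length. Sequentially, WLIS costs the same as sorting, and sorting has $O(\log n)$ span. The known WLIS algorithms with near-linear work have span $\tilde O(k)$, which can be linear in $n$.

We prove that the span of WLIS is $\Theta(\log^2 n)$. The lower bound allows unlimited work, randomization, races, and atomic instructions such as test-and-set, compare-and-swap and fetch-and-add. It extends to shortest paths and weighted edit distance, where it shows that repeated squaring is span-optimal. It also shows that the logarithmic loss in simulating a comparison-addition CRCW PRAM by forking threads cannot be avoided. We match the lower bound with an algorithm of $O(n\log^5 n)$ work for arbitrary real weights. We also give a simple WLIS algorithm with optimal $O(n\log n)$ work and $\tilde O(k)$ span.

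## 1 Introduction

The subject of this paper is the parallel complexity of the weighted longest increasing subsequence problem (WLIS). Our main result is a **tight bound of $\Theta(\log^2 n)$ on its span**. The lower bound holds for any amount of work, and the upper bound needs only near-linear work.

The input is a sequence $A_{1..n}$ with real weights $w_{1..n}$. A *chain* is a strictly increasing subsequence, and $\mathrm{OPT}$ is the largest total weight of a chain. The heaviest chain ending at object $i$ has weight

$$dp[i]=w_i+\max\Bigl(0,\ \max_{j<i,\ A_j<A_i}dp[j]\Bigr).$$

This recurrence can be evaluated sequentially in $O(n\log n)$ work, which is optimal [8].

Gu, Men, Shen, Sun and Wan [12] solve WLIS in $O(n\log n\log\log n)$ work and $O(k\log^2 n)$ span, where $k$ is the length of the longest chain. They leave open whether WLIS has a work-efficient parallel algorithm, and how far the span can be reduced when $k$ is large.

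The natural target for the span is $O(\log n)$. With test-and-set, the binary-forking model achieves this span for sorting, list contraction, tree contraction and ordered-set operations [3]. On a CRCW PRAM, WLIS itself takes $O(\log n)$ steps by repeated squaring. We show that forking threads cannot reach this target.

Call an algorithm **linear** if it accesses the weights only by forming affine combinations and comparing them. This class contains the comparison-addition algorithms, including those of [12, 19]. Section 2 gives the exact definition.

**Theorem 1.1 (Lower Bound).** *For every sufficiently large $n$ there is a fixed sequence of length $n$ with the following property. Every linear binary-forking algorithm that, given weights and a threshold $\theta$, decides whether $\mathrm{OPT}\ge\theta$ with error probability at most $1/3$ has worst-case expected span $\Omega(\log^2 n)$. This holds with unlimited work, with any atomic instructions that do not compare weights, and for nonnegative integer inputs of $O(\log^2 n)$ bits.*

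The same bound follows for computing $\mathrm{OPT}$, the $dp$ values, or an optimal chain, since each of these settles the decision problem in $O(\log n)$ further span.

**Corollary 1.2 (Shortest Paths).** *For linear binary-forking algorithms, the span of $s$–$t$ shortest paths with nonnegative real lengths is $\Theta(\log^2 n)$, both in general digraphs and in planar DAGs. The same holds for weighted edit distance.*

A step-by-step simulation of a PRAM by forking threads loses a logarithmic factor in span [3]. The problems above take $O(\log n)$ steps on a comparison-addition CRCW PRAM with polynomially many processors. Hence no simulation that preserves linearity can avoid this loss.

Our second result reaches the optimal span with near-linear work.

**Theorem 1.3 (Optimal Span).** *A linear algorithm using test-and-set computes all $dp$ values and an optimal chain in $O(n\log^5 n)$ expected work and $O(\log^2 n)$ span with high probability.*

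Our third result gives the work-efficient, $\tilde O(k)$-span algorithm for WLIS that was missing in [12].

**Theorem 1.4 (Optimal Work).** *A deterministic linear algorithm without atomic instructions computes all $dp$ values in $O(n\log n)$ work and $O(k\log n+\log^2 n)$ span.*

| Result | Weights | Work | Span |
|---|---|---|---|
| Shen et al. [19] | real | $O(n\log^3 n)$ | $O(k\log^2 n)$ |
| Gu et al. [12] | real | $O(n\log n\log\log n)$ | $O(k\log^2 n)$ |
| Cao et al. [5] (EREW PRAM) | unit | $O(n\log^2 n\log\log n)$ | $O(\log^4 n)$ |
| Theorem 1.4 | real | $O(n\log n)$ | $O(k\log n+\log^2 n)$ |
| Theorem 1.3 | real | $O(n\log^5 n)$ | $O(\log^2 n)$ |
| Theorem 1.1 | real | any | $\Omega(\log^2 n)$ |

The lower bound rests on the fact that **asynchronous threads cannot search faster than binary search**. Many threads can test many thresholds at once, but the scheduler can hold back the few threads whose thresholds are close to the answer. We combine this fact with WLIS instances that have $n^{\Omega(\log n)}$ different optimal chains along one line in weight space. These instances adapt the parametric shortest path constructions of Carstensen [6], Mulmuley and Shah [17], and Gajjar and Radhakrishnan [9].

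The upper bound uses divide-and-conquer on Monge matrices, following [1, 5, 21]. We show that the matrices have near-linear descriptions even for real weights. We then multiply two of them in $O(\log n)$ span, by pipelining Korogi's merge of single-crossing functions [14] through a shallow network of bounded degree.

Our results have two limits. Theorem 1.1 says nothing about unweighted LIS, or about algorithms that read the bits of the weights. Also, optimal work and optimal span are achieved by different algorithms.

## 2 Preliminaries

**Notation and Computational Model.** Logarithms are base 2 unless a base is shown. "With high probability" (whp) means with probability at least $1-n^{-c}$ for any chosen constant $c$.

Threads share a sequentially consistent memory. A *fork* suspends a thread and starts two children, and the thread resumes when both have ended. Each step follows the previous step of its thread. The first step of a child follows the fork, and the first step of a resumed thread follows the last steps of both children. The *depth* of a step is the length of the longest sequence of steps that ends at it, each following the one before. The *work* is the number of steps, and the *span* is the largest depth.

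A scheduler, which may see the execution so far, interleaves the steps. Correctness and cost bounds must hold for every scheduler. For race-free algorithms the scheduler has no effect. A *test-and-set* atomically sets a bit and returns its old value.

Prefix sums, prefix maxima, filtering and merging take linear work and logarithmic span. With test-and-set, $N$ keys can be sorted in $O(N\log N)$ expected work and $O(\log N)$ span whp in $N$ [3].

**Linear Algorithms.** Cells and registers hold either discrete data or real values. The real inputs are the weights and, if present, the threshold. Real values may be copied, added, subtracted, and scaled or shifted by constants that depend on discrete data. The only instruction that derives discrete data from real values is a **test**, which returns the sign ($-$, $0$ or $+$) of a value in the thread's own register.

Thus, once the random bits, the schedule and the earlier test outcomes are fixed, each test asks for the sign of a known affine function of the input. In the lower bound, all other instructions may be arbitrarily powerful. For example, one step may atomically read and rewrite the entire shared memory, provided it performs no test.

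**Chains and the Alignment Grid.** Replacing $A_i$ by the position of $(A_i,-i)$ in sorted order preserves the chains. We may therefore assume that $A$ is a permutation of $1,\dots,n$. The *rank* of an object is the length of the longest chain ending at it.

The *alignment grid* has vertices $(x,y)$ for $0\le x,y\le n$. It has unit edges of weight zero pointing right and up. Each object $i$ adds a diagonal edge $(i-1,A_i-1)\to(i,A_i)$ of weight $w_i$. This graph is a planar DAG, and the chains are exactly the sets of diagonals used by paths from $(0,0)$ to $(n,n)$.

## 3 Span Lower Bound

### 3.1 Searching with Asynchronous Threads

The following lemma applies to any problem with a discrete output.

**Lemma 3.1.** *Let $z_1,\dots,z_N$ be inputs that differ only in their real values, where $N\ge2$, and let $c\ge1$ be an integer. Suppose that*

1. *no output is correct for two consecutive inputs, and*
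2. *the outcome of any test changes at most $c$ times along the sequence.*

*Let $r=\lfloor\log_{2c}(N/2)\rfloor$ and $S=2r/5-3$. For every algorithm with error probability at most $1/3$, there are an input and a scheduler under which the span exceeds $S$ with probability at least $1/5$.*

*Proof.* We may assume $S\ge0$. Let $I_0$ consist of the first $2(2c)^r$ indices, and run the algorithm on $z_i$ for a uniformly random $i\in I_0$. For $p<r$, cut $I_p$ into $2c$ equal contiguous parts and let $I_{p+1}$ be the part containing $i$. Then $|I_r|=2$.

*The scheduler.* It works in phases $p=0,\dots,r$. A test is *settled* in phase $p$ if it has the same outcome on all inputs indexed by $I_p$. During phase $p$, the scheduler runs available steps according to a fixed rule, but never runs an unsettled test. The phase ends when the algorithm has finished or every live thread is waiting at an unsettled test. Here a thread is *live* if it has started and is neither suspended nor ended.

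We stop the experiment if a step of depth greater than $S$ is run, and call this an *overflow*. Every step has at most two successors, so only finitely many steps have depth at most $S$, and each phase terminates. After the experiment, the execution is completed arbitrarily.

The execution through phase $p$ uses only tests that are constant on $I_p$. It is therefore determined by $I_p$ and the random bits. Conditioned on these, $i$ is uniform in $I_p$.

*The potential.* For a live thread, let $d$ be the largest depth of a step that its next step follows. Initially $d=0$. Define

$$\Psi=\sum_{\text{live threads}}2^{-d}.$$

No step increases $\Psi$:

- An ordinary step, including a test, halves one term.
- A fork replaces one term by two terms of half its size.
- An ending thread removes its term. If its parent resumes, the parent's term is smaller than the removed one.

Let $\Psi_p$ be the potential at the end of phase $p$, or $0$ if the algorithm has finished or overflowed. Then $\Psi_0\le1$.

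Consider a thread waiting at the end of phase $p$. Its test stays the same while it waits. By condition 2, that test is non-constant on at most $c$ of the $2c$ parts of $I_p$. So it becomes settled in phase $p+1$ with conditional probability at least $1/2$. In that case the test is run during the phase and halves the thread's term, unless an overflow comes first. It follows that

$$\mathbb E[\Psi_{p+1}]\le\tfrac34\,\mathbb E[\Psi_p],\qquad\text{so}\qquad \mathbb E[\Psi_r]\le(3/4)^r .$$

*The three outcomes.* If the algorithm has neither finished nor overflowed after phase $r$, some live thread has $d\le S$, so $\Psi_r\ge2^{-S}$. By Markov's inequality, this has probability at most $2^S(3/4)^r\le1/8$.

If the algorithm has finished, it gives the same output on both inputs of $I_r$. By condition 1, it then errs with conditional probability at least $1/2$. So this outcome has probability at most $2/3$.

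An overflow therefore has probability at least $1-2/3-1/8>1/5$. Some fixed $i$ attains this bound. ∎

### 3.2 Hard Instances

We next build a line in weight space along which the optimal chain changes $n^{\Omega(\log n)}$ times. As in [6, 9, 17], each level of a recursive construction extracts one digit of the parameter, using copies of the earlier levels placed on both sides. We give a direct version for WLIS.

**Lemma 3.2.** *Let $m\ge2$ and $N=2^{m^2}$. There are a sequence of length less than $2^{4m+1}$, integers $t_1<\dots<t_N$, and weights that are affine functions of a parameter $t$, with the following properties. The weights are positive on $[t_1,t_N]$. The optimal chain at each $t_i$ is unique, and these $N$ chains are distinct. The numbers $t_i$ and all coefficients are integers of $O(m^2)$ bits.*

*Proof.* **Step 1. A selection problem.** Let $b=2^m$. Arrange $R=(b-1)(2^m-1)$ *columns* in $2^m-1$ consecutive *groups*. Within each group, number the columns $1,\dots,b-1$. Group $g\in\{1,\dots,2^m-1\}$ has *level* $\ell$ if $2^{\ell-1}$ is the largest power of two dividing $g$. The levels thus read $1,2,1,3,1,2,1,\dots$.

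If $g$ has level $\ell$ and $r<\ell$, then both groups $g\pm2^{r-1}$ exist and have level $r$. Every group strictly between them, other than $g$, has level less than $r$.

A *selection* $Z$ is a set of columns. The *order* of a selected column is its position in $Z$, counted from the left starting at 1. Let $Z_g\subseteq\{1,\dots,b-1\}$ be the numbers of the columns selected in group $g$, and let $\mu_g$ be the sum of their orders. Put

$$u_\ell=(4b)^{m-\ell+1},\qquad Q=25R^3 .$$

For a group $g$ of level $\ell$, define

$$\varphi_g(Z)=\sum_{s\in Z_g}\Bigl(t-\bigl(s-\tfrac12\bigr)u_\ell\Bigr)-\sum_{r<\ell}u_r\bigl(\mu_{g+2^{r-1}}-\mu_{g-2^{r-1}}\bigr).$$

The *score* of $Z$ is $\Phi_t(Z)=\sum_g Q^{\,m-\mathrm{level}(g)}\varphi_g(Z)$.

The values $t_1,\dots,t_N$ are the $b^m$ numbers $t=\sum_\ell d_\ell u_\ell$ with digits $d_\ell\in\{0,\dots,b-1\}$. Fix one such $t$. Let $Z^*$ select columns $1,\dots,d_\ell$ in every group of level $\ell$.

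**Step 2. $Z^*$ is the unique selection of maximum score.** Let $Z\ne Z^*$, and let $q$ be the lowest level at which they differ.

Take a group $g$ of level $\ell$ and any $r<\min(q,\ell)$. Both groups $g\pm2^{r-1}$ contain $d_r$ selected columns. Pair these columns from left to right. In each pair the two orders differ by $d_r+e_r+|Z_g|$, where $e_r$ counts the selected columns in the groups between them other than $g$. Those groups have level less than $r$, so $e_r$ is the same for $Z$ and $Z^*$. Hence

$$\mu_{g+2^{r-1}}-\mu_{g-2^{r-1}}=d_r(d_r+e_r)+d_r|Z_g| .$$

Up to an additive constant common to $Z$ and $Z^*$, this gives

$$\varphi_g(Z)=\sum_{s\in Z_g}\Bigl(t-\!\!\sum_{r<\min(q,\ell)}\!\!d_ru_r-\bigl(s-\tfrac12\bigr)u_\ell\Bigr)-\sum_{q\le r<\ell}u_r\bigl(\mu_{g+2^{r-1}}-\mu_{g-2^{r-1}}\bigr).\tag{1}$$

The same formula holds for $Z^*$. There are three cases.

*Case $\ell<q$.* Here $Z_g=Z^*_g$ and the last sum is empty, so $\varphi_g(Z)=\varphi_g(Z^*)$.

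*Case $\ell=q$.* The last sum is again empty. Column $s$ contributes $(d_q-s+\frac12)u_q+\eta$, where $\eta=\sum_{r>q}d_ru_r\in[0,u_q/4]$. This contribution is at least $u_q/2$ for $s\le d_q$ and at most $-u_q/4$ for $s>d_q$. So $\varphi_g(Z)\le\varphi_g(Z^*)$, with a loss of at least $u_q/4$ if $Z_g\ne Z^*_g$. At least one group incurs this loss.

*Case $\ell>q$.* Each term of the first sum in (1) is a difference of two numbers in $[0,bu_q]$. Every $\mu$ lies in $[0,bR]$, and $\sum_{r\ge q}u_r\le2u_q$. Since $b\le R$, the right side of (1) has absolute value at most $(b^2+2bR)u_q\le3R^2u_q$. So $\varphi_g(Z)-\varphi_g(Z^*)\le6R^2u_q$.

There are at most $R$ groups, and therefore

$$\Phi_t(Z^*)-\Phi_t(Z)\ \ge\ Q^{m-q-1}u_q\,\bigl(Q/4-6R^3\bigr)\ >\ 0 .$$

**Step 3. Converting selections to chains.** The score has the form

$$\Phi_t(Z)=\sum_{j\in Z}W_t\bigl(j,\mathrm{order}(j)\bigr),$$

where $W_t(j,\rho)$ is affine in $t$ with integer coefficients. Each $\mu_g$ occurs in at most two of the functions $\varphi$. Hence, for $0\le t\le bu_1$ and $1\le\rho\le R$,

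$$|W_t(j,\rho)|\le\Gamma:=3Ru_1Q^m .$$

Let the sequence consist of $2R$ copies of $(R,R-1,\dots,1)$, and put $\Lambda=2R\Gamma$. The object of value $\rho$ in copy $j$ has weight $\Lambda+W_t(j,\rho)$ if $j\le R$, and weight $\Lambda$ otherwise.

A chain takes at most one object from each copy, and at most $R$ objects in total. Since $(R-1)(\Lambda+\Gamma)<R(\Lambda-\Gamma)$, an optimal chain has exactly $R$ objects. Such a chain takes the values $1,\dots,R$ from copies $j_1<\dots<j_R$. Its weight is $R\Lambda+\Phi_t(Z)$, where $Z=\{j_\rho:j_\rho\le R\}$. Every selection arises in this way, because the last $R$ copies can supply the remaining values.

It remains to break ties among the last $R$ copies. Multiply all weights by $2R^2$, and then subtract $j-R$ from each weight in copy $j>R$. For integer $t$, chains that had different weights differ by at least $2R^2$ after the scaling, while the subtraction costs any chain at most $R^2$. So at each $t_i$ the unique optimal chain consists of $Z^*$ followed by the copies $R+1,R+2,\dots$, as many as are needed.

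All weights remain positive, and different digit vectors give different chains. The length is $2R^2<2^{4m+1}$. Finally, $u_1$ and $Q^m$ have $O(m^2)$ bits. ∎

### 3.3 Proofs of the Lower Bounds

*Proof of Theorem 1.1.* Apply Lemma 3.2 with $m=\lfloor(\log n-1)/4\rfloor$. Let $f(t)$ be the optimal weight at parameter $t$. As a maximum of affine functions, $f$ is convex. Let $\bar f$ be the piecewise linear function that interpolates $f$ at $t_1,\dots,t_N$. It is also convex, and $\bar f\ge f$.

At the midpoint of $[t_i,t_{i+1}]$ we have $f<\bar f$. Otherwise, a chain optimal at the midpoint would be optimal at both endpoints, contradicting Lemma 3.2.

Let $t$ run through the $2N-1$ values $t_1,\frac{t_1+t_2}2,t_2,\dots,t_N$. For each value, form an input from the weights at $t$ and the threshold $\theta=\bar f(t)$. The correct answers alternate between yes and no.

On these inputs, a test asks for the sign of $\alpha+\beta t+\gamma\bar f(t)$ for some constants $\alpha,\beta,\gamma$. This function is convex or concave, so its sign changes at most four times among $-$, $0$ and $+$. Lemma 3.1 with $c=4$ gives expected span $\Omega(\log N)=\Omega(\log^2 n)$.

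Doubling all inputs makes them integers, and objects of weight zero pad the sequence to length $n$. ∎

*Proof of Corollary 1.2.* Take the alignment grid of the hard sequence, and let $\lambda$ be a constant larger than all weights in the hard inputs. Give the horizontal and vertical edges length $\lambda$, and give the diagonal of object $i$ length $2\lambda-w_i$. The distance from $(0,0)$ to $(n,n)$ is $2n\lambda-\mathrm{OPT}$. The lengths are affine in the weights and the graph has $O(n^2)$ vertices, so the lower bound carries over.

For edit distance, align strings $x_1\cdots x_n$ and $y_1\cdots y_n$ whose $2n$ symbols are all distinct. An insertion or deletion costs $\lambda$. Substituting $y_{A_i}$ for $x_i$ costs $2\lambda-w_i$, and every other substitution costs $2\lambda$. The optimal cost is again $2n\lambda-\mathrm{OPT}$.

For the upper bounds, perform $O(\log n)$ min-plus squarings of the adjacency matrix, each in $O(\log n)$ span. ∎

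**Polynomial Tests.** Suppose one step may evaluate the sign of any polynomial of degree at most $D$ in the weights. Along $t_1,\dots,t_N$, such a sign changes at most $2D$ times. Lemmas 3.1 and 3.2 then show that finding an optimal chain needs span $\Omega(\log^2 n/\log(2D))$.

## 4 Span-Optimal WLIS

We summarize each block of the input by a matrix, and we combine the matrices along a balanced binary tree. To obtain $O(\log^2 n)$ span in total, each of the $O(\log n)$ levels must take $O(\log n)$ span.

In this section negative weights are replaced by zero, which does not change the optimal weight within any set of objects. Let $L$ be the sum of the resulting weights.

### 4.1 Block Matrices

The *density* of a matrix $M$ at cell $(a,b)$ is

$$M^\square(a,b)=M(a,b)+M(a+1,b+1)-M(a+1,b)-M(a,b+1).$$

The matrix is *anti-Monge* if all densities are nonnegative. Its *core* is the list of cells of nonzero density, together with those densities, and $\delta(M)$ is the size of the core. By telescoping,

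$$M(a,b)=M(a,0)+M(0,b)-M(0,0)+\sum_{i<a,\ j<b}M^\square(i,j).\tag{2}$$

So $M$ is determined by its first row, first column and core. Following [10, 18], we store this *condensed form*. The product

$$(F\otimes G)(a,c)=\max_b\,\bigl(F(a,b)+G(b,c)\bigr)$$

of two anti-Monge matrices is anti-Monge (see [10, Section 2]).

A *block* $X$ is a set of $s$ consecutive objects. Renumber its values as $1,\dots,s$. For $0\le a\le b\le s$, let $M_X(a,b)$ be the largest weight of a chain in $X$ with values in $(a,b]$. For $a>b$, let $M_X(a,b)=L(b-a)$.

**Lemma 4.1.** *$M_X$ is anti-Monge, and $\delta(M_X)=O(s\log(2s))$.*

We prove the lemma in Appendix B.

Suppose $X$ consists of a block $Y$ followed by a block $Z$. Let $F$ be the matrix of $X$ with the weights of $Z$ set to zero, and let $G$ be the matrix of $X$ with the weights of $Y$ set to zero.

**Lemma 4.2.** *$M_X=F\otimes G$. Given $X$ sorted by value, the condensed forms of $F$ and $G$ can be obtained from those of $M_Y$ and $M_Z$ in linear work and $O(\log n)$ span.*

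*Proof.* First let $a\le c$. A chain in $X$ consists of a chain in $Y$ and a chain in $Z$ whose values are separated by some threshold $b$. So the maximum of $F(a,b)+G(b,c)$ over $b\in[a,c]$ is $M_X(a,c)$. For any other $b$, one term is at most $L$ and the other is at most $-L$, so the sum is at most $0\le M_X(a,c)$.

Now let $a>c$. We always have $F(a,b)\le L(b-a)$ and $G(b,c)\le L(c-b)$, and both are equalities for $b\in[c,a]$. So the product has the value $L(c-a)$.

For the second claim, let $\rho(a)$ count the objects of $Y$ with value at most $a$ in the numbering of $X$. For $a\le b$ we have $F(a,b)=M_Y(\rho(a),\rho(b))$. Above the diagonal, $F^\square(a,b)$ thus equals $M_Y^\square(\rho(a),\rho(b))$ if the values $a+1$ and $b+1$ both belong to $Y$, and is zero otherwise. On the diagonal the density is $L-F(a,a+1)$, and below it the density is zero. The condensed form of $F$ therefore follows by relabeling. The case of $G$ is symmetric. ∎

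### 4.2 Pipelined Matrix Product

**Lemma 4.3.** *Let $F$ and $G$ be $(s+1)\times(s+1)$ anti-Monge matrices in condensed form, where $1\le s\le n$. Let $H=F\otimes G$ and $\sigma=s+\delta(F)+\delta(G)+\delta(H)$. With test-and-set, the condensed form of $H$ can be computed using $O(\sigma\log^3 n)$ work, $O(\log n)$ span, and $O(1)$ additional sorts of $O(\sigma\log^2 n)$ keys.*

The rest of this subsection proves the lemma. We view each column of $F$ as a function of the row index, and we pass these functions through a network determined by $G$.

Pad both matrices to size $2^T\times2^T$, where $2^T=O(s)$, by repeating the last row and the last column. This changes neither the cores nor the product on the original indices. All intervals below are dyadic subintervals of $[0,2^T)$. We call $[0,2^T)$ the *root*, and we write $I^\uparrow$ for the parent of $I$.

**Step 1. Storing columns as trees.** A *record* describes a function on an interval, up to an additive constant. For a singleton interval the record is empty. Otherwise it is a triple $(r_1,r_2,\gamma)$. Here $r_1$ and $r_2$ point to records for the two halves, and $\gamma$ is the increase of the function from the first point of the left half to the first point of the right half.

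A *handle* $(\mathit{rec},\mathit{val})$ consists of a record and the value of the function at the first point of the interval. The operation Split takes $O(1)$ steps and turns a handle into handles $(r_1,\mathit{val})$ and $(r_2,\mathit{val}+\gamma)$ for the two halves. Any value of the function can be read by $T$ splits.

Let $f_b(a)=F(a,b)-F(a,0)$. We build handles for all $f_b$ as follows. For each interval $I$, list the core cells of $F$ whose row lies in $I$, sorted by column. For each $x$ from $0$ to the length of this list, create a record $(I,x)$ for the function

$$a\ \mapsto\ \text{total density of the cells, among the first $x$, whose row is less than } a .$$

Suppose that $x_1$ of the first $x$ cells lie in the left half $I_1$ and have total density $\gamma$. Then the record is $\bigl((I_1,x_1),(I_2,x-x_1),\gamma\bigr)$. One sort and prefix sums produce all $O(\sigma T)$ records.

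By (2), $f_b$ has the handle $\bigl((\text{root},x),\,F(0,b)-F(0,0)\bigr)$, where $x$ is the number of core cells in columns less than $b$. We build the same structure for $G$, so that any entry of $G$ can be read in $O(T)$ steps.

**Step 2. Building the network.** For an interval $J$ of rows of $G$ and an interval $K$ of its columns, define

$$g_{J,K}(a)=\max_{b\in J}\,\bigl(f_b(a)+G(b,\min K)\bigr).$$

Then $H(a,c)=F(a,0)+g_{\text{root},\{c\}}(a)$.

Call $(J,K)$ *dirty* if $G$ has a core cell $(j,c)$ with $j,j+1\in J$ and $c,c+1\in K$, and *clean* otherwise. On a clean pair, the difference between two columns of $G$ is the same in every row. A pair in which either interval is a singleton is clean.

The *nodes* of the network are the clean pairs $(J,K)$ such that $J$ is the root, or $K$ is the root, or $(J^\uparrow,K^\uparrow)$ is dirty. In particular, every $(\text{root},\{c\})$ is a node. Each core cell makes at most $T^2$ pairs dirty, so there are $O(\sigma T^2)$ nodes. Each node falls into exactly one of the following cases.

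- *Shift node:* $K$ is not the root and $(J,K^\uparrow)$ is clean. Then $(J,K^\uparrow)$ is a node, because enlarging a dirty pair keeps it dirty. With $j=\min J$,
$$g_{J,K}=g_{J,K^\uparrow}+G(j,\min K)-G(j,\min K^\uparrow).$$
- *Max node:* $K$ is the root or $(J,K^\uparrow)$ is dirty, and $J$ has halves $J_1<J_2$. Then $(J_1,K)$ and $(J_2,K)$ are nodes, and
$$g_{J,K}=\max(g_{J_1,K},\,g_{J_2,K}).$$
- *Source:* $J=\{b\}$ and $K$ is the root. Then $g_{J,K}=f_b+G(b,0)$.

Each node has at most two inputs and feeds at most three nodes. Every edge doubles $J$ or halves $K$, so every path has at most $2T$ edges. We list the dirty pairs and then the nodes, removing duplicates by sorting. Binary searches then give the type and the neighbors of each node.

At a max node, the difference $g_{J_2,K}-g_{J_1,K}$ is nondecreasing. To see this, let $a<a'$. Let $b_2\in J_2$ attain $g_{J_2,K}(a)$, and let $b_1\in J_1$ attain $g_{J_1,K}(a')$. Since $F$ is anti-Monge and $b_1<b_2$,

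$$g_{J_2,K}(a')-g_{J_2,K}(a)\ \ge\ f_{b_2}(a')-f_{b_2}(a)\ \ge\ f_{b_1}(a')-f_{b_1}(a)\ \ge\ g_{J_1,K}(a')-g_{J_1,K}(a).$$

**Step 3. Evaluating the network.** The computation at each node $v$ is divided into *stages* $t=0,\dots,T-1$. A source or shift node obtains its root handle in stage 0, by adding a precomputed constant to an existing handle. Its later stages do nothing.

A max node owns preallocated records $R_{v,0},\dots,R_{v,T}$, the last of which is empty. It fills one record per stage by Algorithm 1, keeping two handles $U$ and $V$ between stages. This is the merge of [14], performed one tree level at a time.

> **Algorithm 1.** Stage $t$ of a max node $v=(J,K)$
>
> 1. If $t=0$, let $U$ and $V$ be the root handles of $(J_1,K)$ and $(J_2,K)$, and set the root handle of $v$ to $\bigl(R_{v,0},\max(U.\mathit{val},V.\mathit{val})\bigr)$.
> 2. $(U_1,U_2)\gets\mathrm{Split}(U)$ and $(V_1,V_2)\gets\mathrm{Split}(V)$.
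> 3. $\gamma\gets\max(U_2.\mathit{val},V_2.\mathit{val})-\max(U_1.\mathit{val},V_1.\mathit{val})$.
> 4. If $V_2.\mathit{val}\ge U_2.\mathit{val}$, set $R_{v,t}\gets(R_{v,t+1},\,V_2.\mathit{rec},\,\gamma)$ and $(U,V)\gets(U_1,V_1)$.
> 5. Otherwise, set $R_{v,t}\gets(U_1.\mathit{rec},\,R_{v,t+1},\,\gamma)$ and $(U,V)\gets(U_2,V_2)$.

At line 2, $U$ and $V$ describe the two inputs on a common interval at depth $t$. Their difference is nondecreasing. So in line 4 the second input is the maximum on the whole right half, and in line 5 the first input is the maximum on the whole left half. The other half is passed to the next stage. By downward induction on $t$, the record $R_{v,t}$ describes the maximum on the interval of stage $t$.

We run stage $t$ of $v$ after stage $t-1$ of $v$ and after stage $t$ of each input of $v$. This order is sufficient. Stage $t$ reads only the contents of records at depth $t$. Each such record was built in Step 1, or equals $R_{u,t}$ for a node $u$ with a path to $v$. In the second case, stage $t$ of $u$ has finished, by transitivity.

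These dependences form a DAG on the $O(\sigma T^3)$ stages. It has in-degree at most 3, out-degree at most 4, and paths of length at most $3T$. We execute it with test-and-set:

- A parallel loop starts stage 0 of every source.
- A stage with $d\ge1$ predecessors has $d-1$ bits, initially clear.
- A thread that completes a stage forks one thread for each successor.
- Each of these threads applies test-and-set to the bits of its successor in order, and ends as soon as it finds a clear bit. If it finds all bits set, it runs the successor.

Each bit stops exactly one thread. So each stage runs exactly once, after all its predecessors. A stage costs $O(1)$ steps, including forks and joins. Under every schedule, the work is $O(\sigma T^3)$ and the span is $O(\log n)$.

**Step 4. Extracting the condensed form.** We read the first row and the first column of $H$ from the handles of the nodes $(\text{root},\{c\})$.

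To find the core, process all columns $c$ in parallel. The function $\Delta(a)=H(a,c+1)-H(a,c)$ is nondecreasing, and its jumps are the core cells in column $c$. It is the difference of two functions for which we have handles.

Set $\Delta(2^T)=\Delta(2^T-1)$, and descend both trees together. On reaching an interval $[l,u)$, we know $\Delta(l)$ from the handles and $\Delta(u)$ from the caller. If the two values are equal, we stop. Otherwise, we report a cell if $u=l+1$, and recurse on both halves in parallel if not. Each visited interval takes $O(1)$ steps. A first traversal counts the reported cells, and a second writes them to an array.

This step takes $O((s+\delta(H))T)$ work and $O(\log n)$ span. Steps 1 and 2 are also within the claimed bounds, so Lemma 4.3 follows. ∎

### 4.3 Cost Analysis

*Proof of Theorem 1.3.* Build a balanced binary tree of blocks. Mergesort sorts all blocks by value in $O(n\log n)$ work and $O(\log^2 n)$ span. Then compute the matrices $M_X$ level by level from the leaves, using Lemmas 4.2 and 4.3.

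By Lemma 4.1, the values of $\sigma$ on one level sum to $O(n\log n)$. We combine the corresponding sorts of all blocks on a level into one sort, padded to at least $n$ keys, so that its span bound holds whp in $n$. A level then takes $O(n\log^4 n)$ expected work and $O(\log n)$ span whp. Summing over the levels gives the stated bounds.

At the root, $\mathrm{OPT}=M_X(0,n)$. Appendix A recovers an optimal chain and all $dp$ values within the same bounds. ∎

Randomness is used only for sorting. One can instead use mergesort and run Step 3 in $O(T)$ synchronous rounds. This gives a deterministic algorithm without atomic instructions, with the same work and $O(\log^3 n)$ span.

## 5 Work-Efficient WLIS

The algorithm of [12] processes the objects in order of rank and maintains a dynamic structure for two-dimensional maximum queries. We observe that every list prefix used by a query contains only objects of smaller rank, whose $dp$ values are already final. Static arrays, in which each entry is written once, are therefore enough.

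**Preprocessing.** Compute the ranks, and the list of objects of each rank, by the unweighted algorithm of [12]. This takes $O(n\log k)$ work and $O(k\log n)$ span.

Run mergesort on $A$. For each block $X$ of the recursion, keep its sorted list $L_X$ and the position of every object in that list. We will fill the arrays

$$P_X[j]=\max\bigl(0,\ \text{the } dp \text{ values of the first } j \text{ objects of } L_X\bigr),\qquad P_X[0]=0.$$

Call an object a *leader* of $L_X$ if its rank exceeds all earlier ranks in $L_X$. Its *run* extends from it up to, but not including, the next leader. All leaders and runs are found by prefix maxima and filtering.

**Rounds.** For $r=1,\dots,k$, perform the following two steps. Each step processes all objects $i$ of rank $r$ in parallel.

1. Consider each block whose right child contains $i$, and let $Y$ be its left child. These blocks $Y$ partition the objects before $i$. Let $j_Y$ be the number of objects in $Y$ smaller than $A_i$. It is the difference between the positions of $i$ in the lists of the parent and the right child. Set $dp[i]=w_i+\max(0,\max_Y P_Y[j_Y])$.
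2. For each list $L_X$ in which $i$ is a leader, fill $P_X$ on the run of $i$. This is a prefix-maximum computation that starts from the entry just before the run.

*Proof of Theorem 1.4.* We show by induction on $r$ that every value is written before it is read.

In step 1, suppose $j_Y>0$. The first $j_Y$ objects of $L_Y$ precede $i$ and are smaller than it, so their ranks are less than $r$. The leader of the run containing position $j_Y$ is one of them. Hence $P_Y[j_Y]$ was written in an earlier round.

In step 2, all objects in the run have rank at most $r$, so their $dp$ values are known. The preceding run, if there is one, has a leader of smaller rank and is already filled.

Step 1 costs $O(\log n)$ work per object. Step 2 costs $O(1)$ work per list entry over the whole algorithm, and there are $O(n\log n)$ entries. Each round has $O(\log n)$ span. Adding the preprocessing gives $O(n\log n)$ work and $O(k\log n+\log^2 n)$ span. ∎

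## 6 Related Work

For unweighted LIS, Krusche and Tiskin [15] obtained sublinear span with near-linear work. Cao, Huang and Su [5] obtained $O(\log^4 n)$ time on the EREW PRAM. Both results use unit-Monge multiplication [21], which depends on the weights being equal. The algorithms of [12, 19] allow real weights, but their span grows linearly with $k$.

Apostolico et al. [1] combined Monge distance matrices in parallel for string editing. Russo [18] and Gawrychowski, Gorbachev and Kociumaka [10] gave sequential products for Monge matrices with sparse cores. The core bound of [10] allows a constant-factor increase in each product, which is too weak for WLIS. Korogi [14], and Koo and Moschetti [13], gave sequential $O(n\log^2 n)$-time structures for weighted range problems without bounding the core. Lemma 4.1 builds on the single-crossing property in [14], and Algorithm 1 builds on the persistent merge in the same paper. Pipelining merges through a tree goes back to Cole [7]. See also [2] for totally monotone matrices and [4] for asynchronous pipelining.

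Carstensen [6] showed that parametric shortest paths can have $n^{\Omega(\log n)}$ pieces. Mulmuley [16] turned parametric complexity into lower bounds for a PRAM without bit operations. With this method, Mulmuley and Shah [17] proved an $\Omega(\log n)$ time bound for shortest paths, and Gajjar and Radhakrishnan [9] extended it to planar graphs. Their model allows multiplication but limits the number of processors, so it is incomparable with ours. Lemma 3.2 is a variant of their constructions. The additional logarithmic factor in Theorem 1.1 comes from Lemma 3.1.

The closest precedent for Lemma 3.1 is Snir's analysis of parallel searching [20]. On a synchronous machine, concurrent reads speed up searching and exclusive reads essentially do not. In the binary-forking model, Goodrich, Jacob and Sitchinava [11] proved an $\Omega(\log n\log\log n)$ bound for implementing butterfly networks without atomic instructions. We know of no earlier tight superlogarithmic span bound that allows atomic instructions.

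## 7 Conclusion

For linear algorithms in the binary-forking model, WLIS, shortest paths and weighted edit distance all have span $\Theta(\log^2 n)$. For WLIS, this span is attainable with near-linear work, and optimal work is attainable with $\tilde O(k)$ span. It remains open whether a single WLIS algorithm can have $O(n\log n)$ work and polylogarithmic span. We also do not know whether $O(\log n)$ span is possible for unweighted LIS, or whether Theorem 1.1 survives unrestricted multiplication of weights.

## Appendix A. Output of the Chain and the $dp$ Values

Both outputs are computed from the root downward. As in Section 4, a block $X$ has children $Y$ and $Z$, and $M_X=F\otimes G$.

**An Optimal Chain.** Start at the root with the value range $(0,n]$. Given the range $(a,c]$ at $X$, evaluate $F(a,b)+G(b,c)$ for all $b\in[a,c]$ in parallel, using the records from Step 1. Choose a maximizing $b$. Pass $(a,b]$ to $Y$ and $(b,c]$ to $Z$, each translated to the child's numbering. Output a leaf if its range is nonempty and its weight is positive. Each level takes $O(n\log n)$ work and $O(\log n)$ span.

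**The $dp$ Values.** For $0\le a\le s$, let $e_X(a)$ be the largest weight of a chain that lies before $X$ and whose values are all below the $(a+1)$-st smallest value of $X$. For $a=s$ there is no restriction on the values. At the root, $e_X=0$. The vector $e_Y$ is a subsequence of $e_X$.

We claim that $e_Z$ is the corresponding subsequence of

$$e'(b)=\max_a\,\bigl(e_X(a)+F(a,b)\bigr).$$

Each term with $a\le b$ is the weight of a chain that lies before $Z$ and stays below the $(b+1)$-st value of $X$. Conversely, take any such chain. If its first object in $Y$ has value $a+1$, its weight is at most the term for $a$. If it has no object in $Y$, its weight is at most the term for $a=b$. Terms with $a>b$ are at most $0$. This proves the claim.

We compute $e'$ by Lemma 4.3, taking as the first factor a matrix whose rows all equal $e_X$. That factor and the product both have empty cores, so the pass has the same bounds as in Section 4.3. Finally, $dp[i]=w_i+e_{\{i\}}(0)$, where $w_i$ is the original weight.

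## Appendix B. Proof of Lemma 4.1

Number both the positions and the values of $X$ as $1,\dots,s$. Let $V_a(x,y)$ be the largest weight of a chain with positions at most $x$ and values in $(a,y]$. It is $0$ when $y\le a$. For $y\ge a$, it is the weight of a heaviest path from $(0,a)$ to $(x,y)$ in the alignment grid of $X$. Put $D_a=V_a-V_{a+1}$.

**The Crossing Inequality.** For $x\le x'$ and $a+1\le y'\le y$,

$$D_a(x',y')\ \ge\ D_a(x,y).\tag{3}$$

To prove this, take heaviest paths from $(0,a)$ to $(x,y)$ and from $(0,a+1)$ to $(x',y')$. The first path starts below the second and ends on or above it, so by planarity they share a vertex. Exchanging their suffixes at that vertex gives

$$V_a(x',y')+V_{a+1}(x,y)\ \ge\ V_a(x,y)+V_{a+1}(x',y'),$$

which is (3).

For $b>a$, we get $M_X^\square(a,b)=D_a(s,b)-D_a(s,b+1)\ge0$. On the diagonal the density is $L$ minus one weight, and below it the density is zero. So $M_X$ is anti-Monge.

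**A Sparse Recurrence.** Take a balanced binary tree on the positions. For each of its intervals $I=(l,r]$ and each value $v$ occurring in $I$, mark the grid vertices $(r,v)$ and $(l,v-1)$. Also mark every vertex $(x,0)$. This marks $O(s\log(2s))$ vertices, including every $(s,y)$.

We claim that each marked vertex $(x,y)$ has one of the following types, independently of $a$, and that the vertices on the right side of its formula are marked.

- *Zero vertex:* $x=0$ or $y=0$, so that $V_a(x,y)=0$.
- *Object vertex:* the object at position $x$ has value $y$ and weight $w$. Then $V_a(x,y)=V_a(x-1,y-1)+w\cdot[y>a]$.
- *Split vertex:* there are $x^-<x$ and $y^-<y$ such that $V_a(x,y)=\max\bigl(V_a(x^-,y),\,V_a(x,y^-)\bigr)$ for all $a$.

The split formula holds whenever no object has its position in $(x^-,x]$ and its value in $(y^-,y]$, as one sees from the last object of a chain.

First consider a vertex marked as $(r,v)$. Take the smallest interval $(l,r]$ that marks it in this way. If this interval is a leaf, the vertex is an object vertex. Otherwise, $v$ occurs in the left child $(l,c]$. Take $x^-=c$, and let $y^-$ be the largest value less than $v$ in $(c,r]$, or $0$ if there is none.

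Now consider any remaining marked vertex that is not a zero vertex. It has the form $(c,v-1)$, where $v$ occurs in an interval $(c,r]$. The largest such interval is a right child, because $c>0$. Let $(l,c]$ be its sibling. The value $v-1$ does not occur in $(l,c]$, since otherwise the vertex would belong to the first case. Take $x^-=l$, and let $y^-$ be the largest value less than $v-1$ in $(l,c]$, or $0$ if there is none. The vertex $(l,v-1)$ is marked by the parent interval. This proves the claim.

**Each Split Vertex Switches at Most Once.** For a given $a$, say that a split vertex *chooses* $(x,y^-)$ if $V_a(x,y^-)>V_a(x^-,y)$, and chooses $(x^-,y)$ otherwise.

Suppose it chooses $(x,y^-)$ for $a+1$. Then $V_{a+1}(x,y^-)>0$, so $y^->a+1$. By (3),

$$V_a(x,y^-)-V_a(x^-,y)\ \ge\ V_{a+1}(x,y^-)-V_{a+1}(x^-,y)\ >\ 0,$$

so it makes the same choice for $a$. Its choice therefore changes at most once as $a$ grows. Let $\kappa_a$ be the number of split vertices whose choices for $a$ and $a+1$ differ. Then $\sum_a\kappa_a=O(s\log(2s))$.

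**Counting the Core.** Fix $a$, and consider the values of $D_a$ on the marked vertices. Zero vertices have the value $0$. An object vertex has the same value as $(x-1,y-1)$, unless $y=a+1$. A split vertex that does not switch has the same value as the vertex it chooses. By induction on $x+y$, the function $D_a$ takes at most $\kappa_a+2$ distinct values on the marked vertices.

The sequence $D_a(s,b)$ for $b>a$ is nonincreasing, so it decreases strictly at most $\kappa_a+1$ times. Including the diagonal cell, row $a$ has at most $\kappa_a+2$ core cells. Summing over $a$ gives $\delta(M_X)=O(s\log(2s))$. ∎
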